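\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,parskip,geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sighat}{\hat{\Sigma}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Classification\\of Self-Normalizing Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

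\begin{document}
\maketitle

\begin{abstract}
A polynomial in a Gaussian sample covariance matrix is self-normalizing when the asymptotic variance of its relative error is the same at every population covariance.
\citet{tamano2026} showed that this property is equivalent to a covariance-free finite-sample law for the relative error, and to a factorization into powers of nested generalized variances.
We give a short, elementary proof of this theorem in full generality.
Gronwall's inequality along an explicit path bounds the polynomial by a product of powers of the diagonal entries of the Cholesky factor.
The other entries do not appear in the bound, and since a bounded polynomial is constant, the bound must be an identity.
The argument needs no factorization theory, no analysis of the kernel of the gradient and no induction on dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

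\subsection{Motivation}

Regression coefficients and many related statistics are quotients of polynomials in a sample covariance matrix $\Sighat$.
The denominator $D$ of such a quotient is easiest to calibrate when the law of $D(\Sighat)/D(\Sigma)$ does not involve the population covariance $\Sigma$.
A necessary condition is that the limiting variance $\kappa_D(\Sigma)$ of $\sqrt n\{D(\Sighat)/D(\Sigma)-1\}$ be constant.
For Gaussian data, \citet[Theorem~3.3]{tamano2026} proved that this condition is also sufficient and found all polynomials that satisfy it.

The answer takes a simple form in Cholesky coordinates.
In dimension two, write $\Sigma=(\sigma_{ij})=TT^\top$ with $T$ lower triangular, so that
\[
    \sigma_{11}=T_{11}^2,\qquad
    \det\Sigma=T_{11}^2T_{22}^2,\qquad
    \sigma_{11}\sigma_{22}=T_{11}^2(T_{21}^2+T_{22}^2).
\]
The first two polynomials are free of $T_{21}$, and they have $\kappa_D=2$ and $\kappa_D=4$.
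The third is unbounded in $T_{21}$, and its $\kappa_D$ varies with the correlation.
This suggests proving only that, after a rotation, a polynomial with constant $\kappa_D$ is \emph{bounded} in the entries of $T$ below the diagonal.
It then cannot depend on them at all.

\subsection{Main contributions}

We turn this observation into a complete proof of the classification (Theorem~\ref{thm:main}).
\begin{itemize}
    \item \textit{One inequality.}
    If $\kappa_D$ is constant, then after rotating and rescaling, $|D(TT^\top)|\le\prod_iT_{ii}^{2\lambda_i}$, where $\lambda_1\ge\cdots\ge\lambda_d$ are the eigenvalues of the gradient of $D$ at the identity (Proposition~\ref{prop:bound}).
    The proof is a calculus estimate along one path.

    \item \textit{The classification in one step.}
    A nonzero polynomial obeying this inequality is a multiple of its right-hand side.
    The nested subspaces, the integrality of the exponents and the homogeneity of $D$ are all read off from that identity.
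\end{itemize}

\subsection{Related work}

The theorem and its terminology are due to \citet{tamano2026}, whose proof is the only one known to us.\footnote{The same arXiv record is also listed as \emph{Exact ratio pivots for polynomial functions of a Gaussian covariance matrix}. We have not seen the text under that title; numbering and comparisons refer to the version in our reference list.}
That proof first shows that $D$ has no zeros on the positive-definite cone and finds a curve along which $\log|D|$ grows at the maximal rate.
It then determines $D$ on diagonal matrices, and varies the base point to obtain a constant integral spectrum and homogeneity (Lemma~A.4 and Proposition~A.5 there).
Next it removes a power of the determinant, using irreducibility (Lemmas~A.6 and~A.7).
A second flow, built from Newton transformations, and a Loewner monotonicity argument show that the gradient of the remaining factor has a fixed kernel (Lemma~A.8 and Proposition~A.9).
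Induction on dimension finishes the argument.

We keep the two opening steps and prove them again.
Our Lemma~\ref{lem:path} is a variant of the nonvanishing argument in \citet[Lemma~A.2]{tamano2026}, and our Lemma~\ref{lem:line} is the characteristic calculation that begins the proof of Proposition~A.5 there.
All the later steps are replaced by Proposition~\ref{prop:bound}.

The idea behind that proposition comes from metric geometry: a Lipschitz function that decreases at the maximal rate along a ray is dominated by the Busemann function of the ray.
In Euclidean space, this comparison shows that entire smooth solutions of the eikonal equation are affine; see \citet{caffarelli2010} for more general rigidity results.
\citet{tamano2026} uses the Euclidean comparison on diagonal matrices.
Busemann functions of the whole positive-definite cone are classical \citep[Chapter~II.10]{bridson1999}, and their exponentials are generalized power functions in the sense of \citet{faraut1994}.
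\citet{solan2022} describe Busemann functions through highest weight vectors and use them to bound norms in group representations.
Our contribution is to make the comparison on the whole cone and to observe that, for a polynomial, one side of it already forces equality.
We derive the comparison directly, so no result from this geometric literature is needed.

The sampling part of the theorem rests on the decomposition of \citet{bartlett1934} and on the delta method \citep[Chapter~3]{vandervaart1998}.
We treat it in the standard way, as does \citet{tamano2026}.

\subsection{Organization}

Section~\ref{sec:formulation} sets up the model and the two properties of a denominator.
Section~\ref{sec:classification} states the theorem and the Cholesky bound and outlines the argument.
Section~\ref{sec:discussion} comments on its scope.
Complete proofs follow the references, with necessity in Supplementary Section~\ref{supp:necessity} and the sampling statements in Supplementary Section~\ref{supp:sampling}.

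\section{Statistical formulation}
\label{sec:formulation}

\subsection{Notation and sampling}

Throughout, $d\ge1$ is fixed, $\Sym_d$ denotes the real symmetric $d\times d$ matrices and $\RR[\Sym_d]$ the real polynomials in their entries.
Two polynomials that agree on a nonempty open set are equal, a fact we use without comment.
For square matrices, $\langle H,K\rangle=\tr(H^\top K)$ and $\|H\|_F^2=\langle H,H\rangle$.
The gradient $G_D(\Sigma)\in\Sym_d$ of a function $D$ is defined by $\dd D_\Sigma(H)=\tr\{G_D(\Sigma)H\}$ for $H\in\Sym_d$.

We write $S\succ0$ for positive definiteness and $S_{1:r}$ for the leading $r\times r$ block of $S$.
Let $\cT_d$ be the set of lower-triangular $d\times d$ matrices with positive diagonal.
Each $S\succ0$ has a unique Cholesky factor $T\in\cT_d$, for which
\begin{equation}
    \label{eq:cholesky}
    S=TT^\top,\qquad
    \det S_{1:r}=T_{11}^2\cdots T_{rr}^2\quad(1\le r\le d).
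\end{equation}
The data are independent $N_d(0,\Sigma)$ vectors $X_1,\ldots,X_n$ with $\Sigma\succ0$, and $\Sighat=n^{-1}\sum_iX_iX_i^\top$.

\subsection{Self-normalization and relative pivots}

Let $D\in\RR[\Sym_d]$ be nonconstant.
The set $\cU_D=\{\Sigma\succ0:D(\Sigma)\ne0\}$ is nonempty and open.
On it, the first-order relative variance of $D$ is $\kappa_D(\Sigma)=2\tr\{(G_D(\Sigma)\Sigma)^2\}/D(\Sigma)^2$.

\begin{definition}[Self-normalizing denominator]
    We call $D$ \emph{self-normalizing} when there is a constant $c>0$ with
    \begin{equation}
        \label{eq:SN}
        2\tr\{(G_D(\Sigma)\Sigma)^2\}=cD(\Sigma)^2
        \quad\text{for all }\Sigma\in\Sym_d.
    \end{equation}
\end{definition}

\begin{definition}[Relative pivot]
    We say that $D$ has a \emph{relative pivot} when, for each sufficiently large $n$, the ratio $D(\Sighat)/D(\Sigma)$ has the same law at all $\Sigma\in\cU_D$.
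\end{definition}

If $\Sigma=AA^\top$, cyclicity of the trace gives
\begin{equation}
    \label{eq:norm}
    \tr\{(G_D(\Sigma)\Sigma)^2\}=\|A^\top G_D(\Sigma)A\|_F^2.
\end{equation}
On the positive-definite cone, \eqref{eq:SN} therefore prescribes the length of the gradient of $D$.

\section{Classification of self-normalizing denominators}
\label{sec:classification}

\subsection{Flag powers}

For a nonzero subspace $V\subseteq\RR^d$, put $\Delta_V(\Sigma)=\det(B_V^\top\Sigma B_V)$, where the columns of $B_V$ form any orthonormal basis of $V$.

\begin{definition}[Flag power]
    A \emph{flag power} is a polynomial $D=\gamma\prod_{j=1}^k\Delta_{V_j}^{a_j}$, where $k\ge1$, $\gamma\ne0$, the $a_j$ are positive integers and $\{0\}\subsetneq V_1\subsetneq\cdots\subsetneq V_k\subseteq\RR^d$.
    Its \emph{multiplicities} are $m_i=\sum_{j:\,\dim V_j\ge i}a_j$ for $1\le i\le d$.
\end{definition}

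An orthogonal matrix $O$ is \emph{adapted} to the flag if its first $\dim V_j$ columns span $V_j$ for each $j$.
Let $r=\dim V_k$, which is the largest $i$ with $m_i>0$.
For adapted $O$, \eqref{eq:cholesky} gives
\begin{equation}
    \label{eq:flag-cholesky}
    D(\Sigma)=\gamma\prod_{i=1}^rT_{ii}^{2m_i}
    \quad\text{whenever }(O^\top\Sigma O)_{1:r}=TT^\top,\ T\in\cT_r.
\end{equation}

\subsection{The classification theorem}

We now state the result to be proved.

\begin{theorem}[{\citealp[Theorem~3.3]{tamano2026}}]
    \label{thm:main}
    For a nonconstant $D\in\RR[\Sym_d]$, each of the following conditions implies the other two:
    \begin{enumerate}
        \item[(a)] $D$ is self-normalizing;
        \item[(b)] $D$ has a relative pivot;
        \item[(c)] $D$ is a flag power.
    \end{enumerate}
    When they hold, the multiplicities are determined by $D$, and $c=2\sum_{i=1}^dm_i^2$ in \eqref{eq:SN}.
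    Moreover, with $r=\max\{i:m_i>0\}$, for all $\Sigma\succ0$ and $n\ge r$,
    \begin{equation}
        \label{eq:law}
        \frac{D(\Sighat)}{D(\Sigma)}
        \stackrel{d}{=}
        \prod_{i=1}^r\Bigl(\frac{U_{n,i}}{n}\Bigr)^{m_i},
    \end{equation}
    where the $U_{n,i}\sim\chi^2_{n-i+1}$ are independent.
\end{theorem}

We prove (a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a).
The difficulty lies in the first implication, which rests on the following bound.

\begin{proposition}[Cholesky bound]
    \label{prop:bound}
    Let $D$ be self-normalizing, and suppose that
    \begin{equation}
        \label{eq:normalized}
        D(I_d)=1,\qquad
        G_D(I_d)=B=\diag(\lambda_1,\ldots,\lambda_d),\qquad
        \lambda_1\ge\cdots\ge\lambda_d.
    \end{equation}
    Then
    \begin{equation}
        \label{eq:bound}
        |D(TT^\top)|\le\prod_{i=1}^dT_{ii}^{2\lambda_i}
        \quad\text{for all }T\in\cT_d.
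    \end{equation}
\end{proposition}

The proof is in Section~\ref{supp:bound}.
Condition \eqref{eq:normalized} can always be arranged by a rotation and a rescaling.
At this stage the $\lambda_i$ are real numbers of either sign, and ties among them are allowed.

\subsection{Outline of the proof of necessity}

Put $\alpha=c/2$.
Identity \eqref{eq:SN} limits how fast $|D|$ can grow along any path (Lemma~\ref{lem:path}), and the limit is attained on the curve $\exp(tB)$, where $D=\exp(\alpha t)$ (Lemma~\ref{lem:line}).
We start far back on this curve, where $D$ is small, and travel to $TT^\top$ by an explicit path.
Because the $\lambda_i$ decrease, the entries of $T$ below the diagonal contribute a vanishing amount to the length of the path as its starting point recedes.
This gives \eqref{eq:bound}.

The left-hand side of \eqref{eq:bound} is the absolute value of a polynomial in $T$.
Sending its variables to infinity or to zero shows that this polynomial is the monomial on the right, which is a flag power by \eqref{eq:cholesky}.

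\begin{remark}[Where polynomiality enters]
    \label{rem:analytic}
    The proof of \eqref{eq:bound} applies to any real-analytic function on the cone that satisfies \eqref{eq:SN} there and \eqref{eq:normalized}.
    Without polynomiality the inequality can be strict.
    An example is $\exp(\operatorname{arctanh}\rho)$, where $\rho$ is a bivariate correlation; this function has $c=1$ \citep[Example~B.2]{tamano2026}.
    After a rotation through $\pi/4$ it has $(\lambda_1,\lambda_2)=(1/2,-1/2)$, and in the original coordinates \eqref{eq:bound} reads
    \[
        \frac{\sqrt{\sigma_{11}\sigma_{22}}+\sigma_{12}}{\sqrt{\det\Sigma}}
        \le
        \frac{(\sigma_{11}+\sigma_{22})/2+\sigma_{12}}{\sqrt{\det\Sigma}}.
    \]
\end{remark}

\section{Discussion}
\label{sec:discussion}

The proof separates the two hypotheses of the classification.
Constant relative variance supplies an upper bound, and polynomiality turns the bound into an equality.
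The whole flag is obtained at once from the eigenvectors of $G_D(I_d)$.
In particular, the argument leads directly to the reconstruction formula \eqref{eq:reconstruction}, which \citet[Corollary~3.9]{tamano2026} deduces from the theorem.

\citet[Section~7]{tamano2026} asks whether the classification extends, with signed exponents, to rational functions whose numerator and denominator have no zeros on the cone.
We do not settle that question.
By Remark~\ref{rem:analytic} the bound holds for such functions, but a bounded rational function need not be constant.
For instance, in dimension two $1/\sigma_{22}=1/(T_{21}^2+T_{22}^2)$ has constant relative variance and lies strictly below its bound $T_{22}^{-2}$ whenever $T_{21}\ne0$.

\begin{thebibliography}{9}

\bibitem[Bartlett(1934)]{bartlett1934}
Bartlett, M.~S. (1934).
On the theory of statistical regression.
\emph{Proceedings of the Royal Society of Edinburgh}, 53:260--283.

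\bibitem[Bridson and Haefliger(1999)]{bridson1999}
Bridson, M.~R. and Haefliger, A. (1999).
\emph{Metric Spaces of Non-Positive Curvature}.
Springer.

\bibitem[Caffarelli and Crandall(2010)]{caffarelli2010}
Caffarelli, L.~A. and Crandall, M.~G. (2010).
Distance functions and almost global solutions of eikonal equations.
\emph{Communications in Partial Differential Equations}, 35:391--414.

\bibitem[Faraut and Kor\'anyi(1994)]{faraut1994}
Faraut, J. and Kor\'anyi, A. (1994).
\emph{Analysis on Symmetric Cones}.
Oxford University Press.

\bibitem[Muirhead(1982)]{muirhead1982}
Muirhead, R.~J. (1982).
\emph{Aspects of Multivariate Statistical Theory}.
Wiley.

\bibitem[Solan and Tamam(2022)]{solan2022}
Solan, O.~N. and Tamam, N. (2022).
Geometric interpretation of quantitative instability.
arXiv:2209.01475.

\bibitem[Tamano(2026)]{tamano2026}
Tamano, S. (2026).
Self-normalizing denominators in rational covariance estimators.
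arXiv:2608.20223.

\bibitem[van der Vaart(1998)]{vandervaart1998}
van der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}.
Cambridge University Press.

\end{thebibliography}

\clearpage
\appendix
\begin{center}
{\Large\bfseries Supplementary Material}
\end{center}

\section{Proofs for the classification theorem}
\label{supp:necessity}

This section proves Proposition~\ref{prop:bound} and the implication (a)$\Rightarrow$(c).
Throughout, $D$ is self-normalizing and $\alpha=c/2$.

\subsection{Growth along paths}

The first lemma limits the growth of $D$, and the second exhibits a curve that attains the limit.

\begin{lemma}[Growth along a path]
    \label{lem:path}
    Let $A(s)$, $0\le s\le1$, be a continuously differentiable path of invertible $d\times d$ matrices, and put $K=A^{-1}\dot A$ and $\phi=D(AA^\top)$.
    Then
    \[
        |\phi(1)|\le|\phi(0)|\exp\Bigl\{\int_0^12\sqrt\alpha\,\|K(s)\|_F\dd s\Bigr\}.
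    \]
    In particular, $D(I_d)\ne0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
    The derivative of $AA^\top$ is $A(K+K^\top)A^\top$, so $\dot\phi=2\langle A^\top G_D(AA^\top)A,K\rangle$.
    By \eqref{eq:SN}, \eqref{eq:norm} and the Cauchy--Schwarz inequality, $|\dot\phi|\le2\sqrt\alpha\,\|K\|_F|\phi|$.
    Hence $\phi(s)^2\exp\{-4\sqrt\alpha\int_0^s\|K\|_F\}$ is nonincreasing, which gives the inequality.
    If $D(I_d)=0$, the path $A(s)=(1-s)I_d+s\Sigma^{1/2}$ gives $D(\Sigma)=0$ for every $\Sigma\succ0$, although $D$ is nonconstant.
\end{proof}

\begin{lemma}[A curve of maximal growth]
    \label{lem:line}
    Under \eqref{eq:normalized}, $D(\exp(tB))=\exp(\alpha t)$ for every real $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
    Near $I_d$, the gradient $J=G_D/D$ of $\log D$ satisfies $\tr(JSJS)=\alpha$ at each point $S$.
    Differentiating in a direction $H\in\Sym_d$ gives $\tr\{\dd J_S(H)\,SJS\}=-\tr(JSJH)$.
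    The form $(H,H')\mapsto\tr\{\dd J_S(H)H'\}$ is the Hessian of $\log D$ and is therefore symmetric.
    Thus $\tr\{\dd J_S(SJS)\,H\}=-\tr(JSJH)$ for all $H\in\Sym_d$, that is, $\dd J_S(SJS)=-JSJ$.

    For small $|t|$, let $S(t)\in\Sym_d$ solve $\dot S=SJS$ with $S(0)=I_d$.
    Along this solution $\dot J=-JSJ$, so the derivative of $JS$ is $-JSJS+JSJS=0$.
    Hence $JS=B$ and $\dot S=SB$, so that $S(t)=\exp(tB)$.
    The derivative of $\log D(S(t))$ is $\tr(JSJS)=\alpha$.
    This proves the claim for small $|t|$, and both sides are real-analytic in $t\in\RR$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}
\label{supp:bound}

We join a remote point of this curve to $TT^\top$.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
    Fix $T\in\cT_d$.
    For $0\le s\le1$, put $L(s)=(1-s)I_d+sT\in\cT_d$ and $H=L^{-1}\dot L$.
    Then $H(s)$ is lower triangular and $\int_0^1H_{ii}(s)\dd s=\log T_{ii}$.
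    For $t>0$, consider the path
    \[
        A(s)=L(s)\exp\{-(1-s)tB\},
    \]
    which runs from $\exp(-tB)$ to $T$.
    The matrix $K=A^{-1}\dot A$ is lower triangular, with
    \[
        K_{ii}=H_{ii}+t\lambda_i,\qquad
        K_{ij}=\exp\{(1-s)t(\lambda_i-\lambda_j)\}H_{ij}\quad(i>j).
    \]
    Since $\lambda_i\le\lambda_j$ for $i>j$, we have $\|K\|_F\le\|H+tB\|_F$.
    Also $\|B\|_F^2=\alpha$, by \eqref{eq:SN} at $I_d$.
    The arithmetic--geometric mean inequality now gives
    \[
        2\sqrt\alpha\,\|K\|_F
        \le\alpha t+\frac{\|H+tB\|_F^2}{t}
        =2\alpha t+2\sum_i\lambda_iH_{ii}+\frac{\|H\|_F^2}{t}.
    \]
    In Lemma~\ref{lem:path} the initial value is $\phi(0)=D(\exp(-2tB))=\exp(-2\alpha t)$, by Lemma~\ref{lem:line}.
    It cancels the term $2\alpha t$ and leaves
    \[
        |D(TT^\top)|
        \le\exp\Bigl\{2\sum_i\lambda_i\log T_{ii}+\frac1t\int_0^1\|H(s)\|_F^2\dd s\Bigr\}.
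    \]
    As $H$ does not depend on $t$, letting $t\to\infty$ proves \eqref{eq:bound}.
\end{proof}

\subsection{Proof of the necessity in Theorem~\ref{thm:main}}

It remains to see that a polynomial can satisfy the bound only with equality.

\begin{proof}[Proof of Theorem~\ref{thm:main}: (a)$\Rightarrow$(c)]
    By Lemma~\ref{lem:path}, $D(I_d)\ne0$.
    Choose an orthogonal $O$ with $O^\top G_D(I_d)O/D(I_d)=\diag(\lambda_1,\ldots,\lambda_d)$ and $\lambda_1\ge\cdots\ge\lambda_d$.
    The polynomial $P(S)=D(OSO^\top)/D(I_d)$ has gradient $O^\top G_D(OSO^\top)O/D(I_d)$.
    It therefore satisfies \eqref{eq:SN} and \eqref{eq:normalized}, and hence \eqref{eq:bound}.

    Fix the diagonal of $T\in\cT_d$.
    The entries below the diagonal range over all real values, and by \eqref{eq:bound}, $P(TT^\top)$ is a bounded polynomial in them.
    It is therefore constant in them.
    Setting them to zero gives
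    \[
        P(TT^\top)=q(v),\qquad
        v_i=T_{ii}^2,\qquad
        q(v)=P(\diag(v_1,\ldots,v_d)),
    \]
    where the polynomial $q$ satisfies $|q(v)|\le\prod_iv_i^{\lambda_i}$ on $(0,\infty)^d$.

    Regard $q$ as a polynomial in one variable $v_i$, with the others fixed at arbitrary positive values.
    Letting $v_i\to\infty$ excludes powers above $\lambda_i$, and letting $v_i\to0$ excludes powers below $\lambda_i$.
    So every monomial of $q$ has exponent $\lambda_i$ in $v_i$, for each $i$.
    Since $q(1,\ldots,1)=1$, the $\lambda_i$ are nonnegative integers and $q(v)=\prod_iv_i^{\lambda_i}$.

    Put $\lambda_{d+1}=0$.
    By \eqref{eq:cholesky}, $P(S)=\prod_{i=1}^d(\det S_{1:i})^{\lambda_i-\lambda_{i+1}}$ for all $S\succ0$.
    Writing $W_i$ for the span of the first $i$ columns of $O$, we obtain
    \begin{equation}
        \label{eq:reconstruction}
        D=D(I_d)\prod_{i=1}^d\Delta_{W_i}^{\lambda_i-\lambda_{i+1}}.
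    \end{equation}
    The exponents are nonnegative integers, and they are not all zero because $D$ is nonconstant.
    Omitting the factors with exponent zero exhibits $D$ as a flag power.
\end{proof}

\section{Proofs for the sampling statements}
\label{supp:sampling}

This section completes the proof of Theorem~\ref{thm:main}.
We use Bartlett's decomposition in the following form \citep[Theorem~3.2.14]{muirhead1982}.
If $Z_1,\ldots,Z_n$ are independent $N_r(0,I_r)$ vectors and $n\ge r$, then almost surely $\sum_iZ_iZ_i^\top=CC^\top$ with $C\in\cT_r$, and the variables $C_{ii}^2\sim\chi^2_{n-i+1}$ are independent.

\begin{proof}[Proof of Theorem~\ref{thm:main}: (c)$\Rightarrow$(b) and \eqref{eq:law}]
    Let $O$ be adapted to the flag, and write $(O^\top\Sigma O)_{1:r}=TT^\top$ with $T\in\cT_r$.
    The first $r$ coordinates of $O^\top X_i$ form a vector $TZ_i$, where the $Z_i$ are independent $N_r(0,I_r)$.
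    For $n\ge r$, the block $(O^\top\Sighat O)_{1:r}$ therefore has Cholesky factor $TC/\sqrt n$, whose diagonal entries are $T_{ii}C_{ii}/\sqrt n$.
    Applying \eqref{eq:flag-cholesky} to $\Sighat$ and to $\Sigma$ gives $D(\Sighat)/D(\Sigma)=\prod_{i=1}^r(C_{ii}^2/n)^{m_i}$.
    This is \eqref{eq:law}, and it implies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: (b)$\Rightarrow$(a)]
    Fix $\Sigma=AA^\top\in\cU_D$ with $A$ invertible.
    By the central limit theorem and the delta method, $\sqrt n\{D(\Sighat)-D(\Sigma)\}$ has a centered normal limit whose variance is that of $X_1^\top G_D(\Sigma)X_1$.
    This quadratic form has the law of $Z^\top MZ$, with $Z\sim N_d(0,I_d)$ and $M=A^\top G_D(\Sigma)A$.
    Diagonalizing $M$ shows that its variance is $2\|M\|_F^2$.
    By \eqref{eq:norm}, $\sqrt n\{D(\Sighat)/D(\Sigma)-1\}$ thus converges in law to $N_1(0,\kappa_D(\Sigma))$.

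    Under (b) this limit is the same throughout $\cU_D$, so $\kappa_D$ equals a constant $c\ge0$ there.
    The polynomial identity \eqref{eq:SN} then holds on an open set and hence everywhere.
    If $c=0$, then \eqref{eq:norm} gives $G_D=0$ on $\cU_D$, which would make $D$ constant.
    Hence $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the multiplicities and the constant]
    We have $\Delta_V(I_d)=1$, and $G_{\Delta_V}(I_d)=B_VB_V^\top$ is the orthogonal projection onto $V$.
    For a flag power and an adapted $O$, the product rule therefore gives
    \[
        \frac{G_D(I_d)}{D(I_d)}
        =\sum_{j=1}^ka_jB_{V_j}B_{V_j}^\top
        =O\diag(m_1,\ldots,m_d)O^\top.
    \]
    The multiplicities are the eigenvalues of this matrix in nonincreasing order, so they depend only on $D$.
    Evaluating \eqref{eq:SN} at $I_d$ gives $c=2\sum_im_i^2$.
\end{proof}

\end{document}
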